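\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tm}{\tilde{\mu}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The historical law of large numbers for the Marcus-Lushnikov process at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{footnotesize}
\noindent{\bf Abstract}\\

In the Marcus-Lushnikov process, particles of masses $x$ and $y$ merge at a rate proportional to $K(x,y)$. The coagulations that built a particle form its historical tree. Jacquot proved a law of large numbers for these trees under a growth condition and a second moment condition, for as long as Smoluchowski's equation has a strong solution. We show that the trees obey a law of large numbers whenever the masses do, at any time and with no growth or moment condition. For integer masses this is true for every kernel, and we add a concentration bound that is uniform in the kernel and in time. For real masses it is true for every continuous kernel if the limit solves Smoluchowski's equation, and otherwise under an equicontinuity condition which cannot be dropped. We then prove that masses and trees do converge for all times, through gelation, for a class that includes the asymptotically multiplicative kernels. This can fail for a kernel that is only comparable to $xy$.
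\end{footnotesize}

\section{Presentation of the problem}

\subsection{Introduction}

Let $E$ be either $(0,\infty)$ or $\mathbb N=\{1,2,\ldots\}$, and let the kernel $K:E^2\to[0,\infty)$ be symmetric and continuous. For each $N$, start from a finite deterministic family of particles with masses in $E$. Any two particles, of masses $x$ and $y$, are replaced by one of mass $x+y$ at rate $K(x,y)/N$. Write $\mu^N_t$ for the measure giving weight $1/N$ to the mass of each particle present at time $t$. Our only standing assumption is that $\mu_0^N$ converges weakly to a finite non-zero measure $\mu_0$ on $E$. The processes for different $N$ are defined on one probability space, with any joint law.

The measure $\mu_t^N$ does not say how the particles were formed. Jacquot \cite{J} introduced a measure $\tm^N_t$ on trees which does, and found its limit on an initial interval of time. Our aim is to determine when $\tm^N_t$ converges, in particular after gelation, when part of the mass lies in particles whose size diverges with $N$.

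\subsection{Related work}

For a measure $\mu$ on $E$ put
\[
K\mu(x)=\int K(x,y)\mu(dy),\qquad
\ip{f}{Q(\mu)}=\frac12\iint f(x+y)K(x,y)\mu(dx)\mu(dy).
\]
The usual limit equations for $\mu^N_t$ have the form
\begin{equation}\label{eq}
\mu_t=\mu_0+\int_0^t\big(Q(\mu_s)-\lambda_s\mu_s\big)\,ds,
\end{equation}
where both time integrals are required to be finite on compact sets. \emph{Smoluchowski's equation} is the case $\lambda_s=K\mu_s$. Suppose next that
\begin{equation}\label{F}
\begin{gathered}
K(x,y)\le C(1+x)(1+y),\qquad \ip{x}{\mu_0^N}\to M:=\ip{x}{\mu_0}<\infty,\\
K(x,y)/y\to\ell(x)\ \text{ as $y\to\infty$, locally uniformly in $x$.}
\end{gathered}
\end{equation}
\emph{Flory's equation} is then the case
\begin{equation}\label{flory}
\lambda_s=K\mu_s+G_s\ell,\qquad G_s=M-\ip{x}{\mu_s},
\end{equation}
where we require $\mu_s(E)\le\mu_0(E)$ and $G_s\ge0$. Here $G_s$ is the mass of the gel.

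Norris \cite{N1,N2} treated kernels with $K(x,y)\le C\varphi(x)\varphi(y)$, where $\varphi$ is continuous and sublinear, $\ip{\varphi^2}{\mu_0}<\infty$ and $\varphi\mu_0^N\to\varphi\mu_0$ weakly. He proved that $\mu^N_t$ converges to the solution of Smoluchowski's equation for $t<T$, where $T$ is the time at which $\ip{\varphi^2}{\mu_t}$ ceases to be integrable. Jacquot \cite[Theorem 1.1]{J} proved that $\tm^N_t$ converges for $t<T$, assuming also that $\varphi\ge1$ and that $K$ is positive and bounded on bounded sets. Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} obtained a conditional large deviation principle for the trees of a spatial model, and from it a law of large numbers for small times.

Under conditions such as \eqref{F}, the limit points of $\mu^N$ solve Flory's equation for all times \cite{FG,FL}. Uniqueness after gelation is known for the multiplicative kernel and some related solvable models \cite{NZ}, for kernels that are exactly multiplicative unless both masses are small \cite{N2}, and for their bilinear \cite{HP} and eventually conservative \cite{AIM} analogues. See \cite{SS} for a recent account. These uniqueness results rely on an exact algebraic form of the rates for large particles.

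\subsection{Our main results}

\paragraph{Notation for trees}
~\\
Put $A_1=E$. For $n\ge2$ let $A_n$ consist of all $(s,\{\xi,\xi'\})$ with $s\ge0$, $\xi\in A_j$ and $\xi'\in A_{n-j}$ for some $0<j<n$. The pair is unordered, and $A_n$ has the quotient of the product topology. The disjoint union $A=\bigcup_nA_n$ is a locally compact Polish space. The mass $m(\xi)$ of a tree is the sum of its leaves, and functions on $E$ are viewed as functions on $A$ through $m$.

An initial particle of mass $x$ has tree $x$. When particles with trees $\xi,\xi'$ merge at time $s$, the new particle has tree $(s,\{\xi,\xi'\})$.

\paragraph{The historical measures}
~\\
The measure $\tm^N_t$ gives weight $1/N$ to the tree of each particle present at time $t$. Thus $\mu^N_t=\tm^N_t\circ m^{-1}$. For a measure $c$ on $A$ define $\Gamma_s(c)$ by
\[
\ip{f}{\Gamma_s(c)}=\frac12\iint f(s,\{\xi,\xi'\})K(m(\xi),m(\xi'))\,c(d\xi)c(d\xi').
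\]
A \emph{survival function} is a jointly measurable family $p_{s,t}(x)\in[0,1]$, for $0\le s\le t$ and $x\in E$, with $p_{t,t}=1$ and $p_{r,t}=p_{r,s}p_{s,t}$ for $r\le s\le t$. It determines measures $\Psi_t(p)$ on $A$, by induction on the number of leaves, through
\begin{equation}\label{Psi}
\Psi_t(p)=p_{0,t}\,\mu_0+\int_0^tp_{s,t}\,\Gamma_s(\Psi_s(p))\,ds.
\end{equation}
To a solution of \eqref{eq} we associate the survival function
\begin{equation}\label{p}
p_{s,t}(x)=\exp\Big(-\int_s^t\lambda_r(x)\,dr\Big).
\end{equation}
For Smoluchowski's equation, $\Psi_t(p)$ is the limit measure of \cite{J}. The space $A(0,t)$ used there is an open subset of $A$ which carries $\Psi_t(p)$ and, almost surely, $\tm^N_t$. So it makes no difference on which of the two spaces weak convergence is understood.

\paragraph{From masses to trees}
~\\
We say that $K$ is \emph{equicontinuous} if there is a subadditive $\varphi\ge0$ with $\sup_N\ip{\varphi}{\mu_0^N}<\infty$ and with the following property. For every compact $B\subset E$ and $\eps>0$, all sufficiently close $x,x'\in B$ satisfy
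\[
|K(x,y)-K(x',y)|\le\eps\big(K(x,y)+\varphi(y)\big)\quad\text{for all }y\in E.
\]
Every kernel on $\mathbb N$ is equicontinuous. So is every finite positive combination of the kernels $x^ay^b+x^by^a$, with $a,b\in\mathbb R$.

\begin{theorem}\label{main}
Let $t>0$. Suppose that, for each $s\le t$, $\mu^N_s$ converges weakly in probability to a deterministic measure $\mu_s$.
\begin{enumerate}
\item[(a)] If $(\mu_s)_{s\le t}$ solves Smoluchowski's equation, then $\tm^N_t\to\Psi_t(p)$ weakly in probability, with $p$ given by \eqref{p}.
\item[(b)] If $K$ is equicontinuous, in particular if $E=\mathbb N$, then $\tm_t^N$ converges weakly in probability to a deterministic limit, with no assumption on $(\mu_s)_{s\le t}$. The limit is the unique measure $\Psi_t(p)$ for which $\Psi_s(p)\circ m^{-1}=\mu_s$ for $s=t$ and almost all $s<t$.
\end{enumerate}
\end{theorem}

Part (a), combined with Norris's theorem, contains Jacquot's. Convergence of trees implies convergence of masses, so (b) says that \emph{for an equicontinuous kernel, the historical law of large numbers holds on $[0,t]$ if and only if the ordinary one does}. Formula \eqref{recover} below recovers $p$ from the masses.

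For integer masses there is also a bound for fixed $N$. It shows that the masses carry all the macroscopic randomness of the trees as long as the number of particles is large, even if the time, the kernel and the test function depend on $N$.

\begin{theorem}\label{conc}
Let $E=\mathbb N$, and let $K$, $N$ and $t$ be arbitrary. Let $\mathcal G=\sigma(\mu^N_s:s\le t)$, let $n\geq 1$ be the number of particles at time $t$, and let $\bar f$ be the average over their trees of a measurable function $f:A\to[0,1]$. Then, for all $\eps>0$,
\[
\mathbb P\big(|\bar f-\mathbb E(\bar f\mid\mathcal G)|\ge\eps\ \big|\ \mathcal G\big)\le2e^{-n\eps^2}.
\]
\end{theorem}

\paragraph{Convergence through gelation}
~\\
The next result has hypotheses only on the kernel and the initial data. Under \eqref{F}, put
\[
K_0(x,y)=K(x,y)-x\ell(y)-y\ell(x).
\]
For measures $\sigma,\sigma'$ we write $K(\sigma,\sigma')=\iint K\,d\sigma\,d\sigma'$, and likewise for $K_0$.

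\begin{theorem}\label{global}
Assume \eqref{F}. Suppose that there are constants $\theta\in[0,2)$ and $C,L\ge1$, and measurable functions $k,\omega,\psi\ge0$, with $k(x)=\omega(x)=0$ for $x<L$, such that
\begin{gather}
K(x,y)\ge yk(x)\quad\text{and}\quad K(x,y)\ge\omega(x)\omega(y)\qquad\text{for }x,y\ge L,\label{low}\\
\psi(x)^2\le\theta xk(x)+C\sqrt x\,\omega(x)+C(1+x)\qquad\text{for all }x,\label{size}\\
K_0(\sigma,\sigma)\ge-\ip{\psi}{|\sigma|}^2\qquad\text{for all signed $\sigma$ with }\ip{1+x}{|\sigma|}<\infty.\label{form}
\end{gather}
Then Flory's equation has a unique solution on $[0,\infty)$. Almost surely, $\tm^N_t\to\Psi_t(p)$ weakly for every $t\ge0$, where $p$ is given by \eqref{flory} and \eqref{p}.
\end{theorem}

\begin{corollary}\label{cor}
Under \eqref{F}, these conclusions hold in each of the following cases.
\begin{enumerate}
\item[(i)] $K(x,y)/(xy)$ has a positive limit as $x,y\to\infty$ or, more generally,
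\[
\limsup_{x,y\to\infty}\frac{K(x,y)}{xy}<\frac32\liminf_{x,y\to\infty}\frac{K(x,y)}{xy}.
\]
\item[(ii)] $y\ell(x)\le K(x,y)\le\big(\sqrt{x\ell(y)}+\sqrt{y\ell(x)}\big)^2$ for all $x,y$.
\item[(iii)] $|K(x,y)-(xy)^\alpha|\le C\big((1+x)(1+y)\big)^{(2\alpha+1)/4}$ for some $\alpha\in(1/2,1)$.
\end{enumerate}
\end{corollary}

Case (i) needs no rate of convergence, no monotonicity or definiteness of $K$, and no moment beyond the mass. Case (ii) includes $x^\alpha y+xy^\alpha$ and $\max(x^\alpha y,xy^\alpha)$ for $0\le\alpha\le1$. For $1/3\le\alpha\le1$ it also includes the kernels
\begin{equation}\label{aldous}
K(x,y)=\frac{2(xy)^{1+\alpha}}{(x+y)^{1+\alpha}-x^{1+\alpha}-y^{1+\alpha}}
\end{equation}
of Aldous \cite{A}.

One might hope to remove equicontinuity from Theorem \ref{main}(b), or to extend case (i) to all kernels comparable to $xy$. Neither is possible.

\begin{theorem}\label{counter}
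\begin{enumerate}
\item[(a)] There are a kernel on $(0,\infty)$ and initial data, satisfying all the assumptions of \cite{J}, such that $\mu^N_t$ converges weakly in probability to a deterministic limit for every $t\ge0$, while $\tm^N_t$ fails to converge in distribution for all large $t$.
\item[(b)] There are a kernel on $\mathbb N$ with $\delta xy\le K(x,y)\le(1+\delta)xy$ for some $\delta>0$, and initial data satisfying \eqref{F}, such that for some $t$ neither $\mu^N_t$ nor $\tm^N_t$ converges in distribution.
\end{enumerate}
\end{theorem}

By (b), the term $\theta xk(x)$ in \eqref{size} is optimal up to the value of the constant. We do not determine the best constants in Theorem \ref{global} and case (i). The initial measure in (b) has infinite second moment.

\subsection{Outline proof of the main results}

In Section 2 we show that $\tm^N$ nearly satisfies \eqref{Psi} with a random survival function, and that a solution of \eqref{Psi} is determined by its masses. Section 3 identifies the limit points of $\tm^N$. Theorems \ref{main} and \ref{conc} are proved in Section 4. The latter rests on an analogue for trees of the permutation inequality of Carlen, Lieb and Loss \cite{CLL}.

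Theorem \ref{global} is proved in Section 5, by estimating the Hellinger distance between the tree measures of two solutions. That non-negative definiteness of a kernel gives uniqueness for a variational problem on trees was noted in \cite{AKLP}. Here $K_0$ may have a large negative part, and the growth rate $\ip{\psi^2}{\mu_t}$ of the distance need not be integrable at gelation. We show that, after a cut-off at mass $1/q$, its integral grows at most like $\log(1/q)$, and we let $q\to0$ in the spirit of Yudovich's uniqueness proof \cite{Y}. Our estimates extend the bound on $\int G_t\ip{x\ell}{\mu_t}dt$ in \cite{FL}, and use tail bounds of the kind found in \cite{EMP}.

The Appendix contains the two examples. The second adapts Norris's alternating chain \cite[Section 3]{N1}.

\section{Intermediary computations}

\subsection{A martingale decomposition}

Put $\lambda^N_s=K\mu^N_s$. For bounded measurable $f$ with compact support in $A$, define $Z^{N,f}$ by
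\begin{equation}\label{mart}
\ip{f}{\tm^N_t}=\ip{f}{\mu_0^N}+\int_0^t\Big(\ip{f}{\Gamma_s(\tm^N_s)}-\ip{f\lambda^N_s}{\tm^N_s}\Big)ds+Z^{N,f}_t.
\end{equation}
Fix a countable set $\mathcal D$ of non-negative functions in $C_c(A)$ such that every non-negative $f\in C_c(A)$ is a uniform limit of elements of $\mathcal D$ supported in a common compact set.

\begin{lemma}\label{good}
There is an event $\Omega_0$ of probability one on which the following hold for all $t$. If $f\in\mathcal D$ and $J$ is an interval with rational endpoints, then $\sup_{s\le t}|Z_s^{N,f1_J}|\to0$. If $B\subset E$ is compact, then
\begin{equation}\label{loss}
\limsup_N\int_0^t\ip{1_B\lambda^N_s}{\mu^N_s}\,ds\le2\mu_0(E).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{good}]
For any bounded measurable $f$, the martingale part of $\ip{f}{\tm^N_t}$ has $O(N)$ jumps, each of size at most $3\|f\|_\infty/N$. Its quadratic variation is therefore $O(1/N)$. By the Burkholder-Davis-Gundy inequality, the supremum of its modulus has fourth moment $O(N^{-2})$, and so tends to $0$ almost surely.

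If $f$ has compact support, $Z^{N,f}$ differs from this martingale only through the terms of \eqref{mart} that pair a particle with itself. These are $O(t/N)$, since $K$ is locally bounded.

Finally take $f=1$, and write $x_i$ for the masses present at time $s$. We get
\[
\frac1{2N^2}\int_0^t\sum_{i\ne j}K(x_i,x_j)\,ds\le\mu_0^N(E)+o(1).
\]
The terms with $i=j$ and $x_i\in B$ contribute $O(t/N)$, so \eqref{loss} follows.
\end{proof}

\subsection{An approximate recursion}

We consider two cases together. Either $\chi\in C_c(E)$ with $0\le\chi\le1$, or $\chi=1$ and $K$ is equicontinuous. Put
\[
\lambda^{N,\chi}_s=K(\chi\mu^N_s),\qquad p^N_{s,t}=\exp\Big(-\int_s^t\lambda_r^{N,\chi}dr\Big).
\]
If $\varphi$ is subadditive, then $\ip{\varphi}{\mu^N_s}\le\ip{\varphi}{\mu^N_0}$. So in both cases, given a compact $B$ and $\eps>0$, there is $\eta>0$ such that, for all $N$, all $s\le t$ and all $x,x'\in B$ with $|x-x'|\le\eta$,
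\begin{equation}\label{equi}
|\lambda_s^{N,\chi}(x)-\lambda_s^{N,\chi}(x')|\le\eps\big(1+\lambda_s^{N,\chi}(x)\big),\qquad
|p^N_{s,t}(x)-p^N_{s,t}(x')|\le\eps(t+1).
\end{equation}
The second bound follows from the first, because $0\le a\le b\le a+\eps(t+a)$ implies $e^{-a}-e^{-b}\le\eps(t+a)e^{-a}$.

\begin{lemma}\label{duh}
On $\Omega_0$, for all $t$ and all non-negative $f\in C_c(A)$, the quantity
\[
\Delta_N=\ip{f}{\tm^N_t}-\ip{fp^N_{0,t}}{\mu^N_0}-\int_0^t\ip{fp^N_{s,t}}{\Gamma_s(\tm^N_s)}\,ds
\]
satisfies $\limsup_N\Delta_N\le0$. If $\chi=1$, then $\Delta_N\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{duh}]
The measures $\Gamma_s(\tm^N_s)$ are bounded on compact sets, uniformly in $s$ and $N$. So we may take $f\in\mathcal D$. Let $B=m(\operatorname{supp}f)$ and take $\eps,\eta$ as above. Cover $B$ by finitely many disjoint intervals $J_i$ with rational endpoints and length at most $\eta$, each containing a point $x_i\in B$. Put $f_i=f1_{J_i}$ and $Y_s=\ip{f_i}{\tm^N_s}$. By \eqref{mart},
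\[
dY_s=\Big(\ip{f_i}{\Gamma_s(\tm^N_s)}-\lambda_s^{N,\chi}(x_i)Y_s-e_i(s)-r_i(s)\Big)ds+dZ^{N,f_i}_s,
\]
where
\[
e_i(s)=\ip{f_i(\lambda_s^{N,\chi}-\lambda_s^{N,\chi}(x_i))}{\tm^N_s},\qquad
r_i(s)=\ip{f_i(\lambda^N_s-\lambda_s^{N,\chi})}{\tm^N_s}.
\]
Solving this linear equation path by path gives
\[
Y_t=p^N_{0,t}(x_i)Y_0+\int_0^tp^N_{s,t}(x_i)\Big[\big(\ip{f_i}{\Gamma_s(\tm^N_s)}-e_i(s)-r_i(s)\big)ds+dZ_s^{N,f_i}\Big].
\]
The function $s\mapsto p^N_{s,t}(x_i)$ is continuous and monotone, with values in $[0,1]$. Integration by parts bounds the integral against $Z^{N,f_i}$ by $2\sup_{s\le t}|Z_s^{N,f_i}|$, which tends to $0$.

By \eqref{equi} and \eqref{loss}, $\limsup_N\sum_i\int_0^t|e_i|\,ds\le C\eps$, with $C$ independent of $\eps$. We have $r_i\ge0$, and $r_i=0$ if $\chi=1$. Sum over $i$ and replace $f_i\,p^N_{s,t}(x_i)$ by $f_i\,p^N_{s,t}$. By \eqref{equi}, this costs at most $C\eps$ in total. Now let $\eps\to0$.
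\end{proof}

\subsection{The masses determine the trees}

Iterating \eqref{Psi} shows that
\begin{equation}\label{W}
\Psi_t(p)=W^p_t\,\Psi_t(1),\qquad W^p_t(\xi)=\prod p_{r,s}(x).
\end{equation}
The product has one factor for each particle in the history $\xi$, where $x$ is its mass, $r$ its time of birth and $s$ its time of death ($s=t$ for the root). The measure $\Psi_t(1)$ is finite on compact sets. The projections $\mu_t=\Psi_t(p)\circ m^{-1}$ satisfy
\begin{equation}\label{mild}
\mu_t=p_{0,t}\,\mu_0+\int_0^tp_{s,t}\,Q(\mu_s)\,ds.
\end{equation}

\begin{lemma}\label{det}
Let $p,p'$ be survival functions and let $D\subset[0,t_1]$ have full Lebesgue measure. Suppose that $\Psi_s(p)\circ m^{-1}$ and $\Psi_s(p')\circ m^{-1}$ are finite and equal for all $s\in D$. Then $\Psi_t(p)=\Psi_t(p')$ for all $t\in D$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{det}]
Put $\mu_s=\Psi_s(p)\circ m^{-1}$ and $\rho=\sum_{n\ge1}\mu_0^{*n}/n!$. Both $\mu_s$ and $Q(\mu_s)$ are absolutely continuous with respect to $\rho$. Let $u_0$ be a density of $\mu_0$, and let $b_s(x)\in[0,\infty]$ be a jointly measurable density of $Q(\mu_s)$. With the convention $0\cdot\infty=0$, the function
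\[
u_s=p_{0,s}u_0+\int_0^sp_{r,s}b_r\,dr
\]
is a density of $\mu_s$. Fix $t\in D$ and a point $x$ with $u_t(x)<\infty$, and drop $x$ from the notation. The function
\[
F(s)=p_{s,t}u_s=p_{0,t}u_0+\int_0^sp_{r,t}b_r\,dr
\]
is non-decreasing and absolutely continuous on $[0,t]$. We claim that
\begin{equation}\label{recover}
p_{s,t}u_s=u_t\exp\Big(-\int_s^t\frac{b_r}{u_r}\,dr\Big),\qquad 0\le s\le t,
\end{equation}
where the ratio is read as $0$ if $u_r\in\{0,\infty\}$. This is clear if $u_t=0$. Otherwise, on the interval where $F>0$, we have $0<u_s<\infty$ and $\dot F/F=b/u$ almost everywhere, so \eqref{recover} holds there. If $F$ has a last zero $s_0$, then the integral diverges as $s\downarrow s_0$, and both sides vanish for $s\le s_0$. This proves the claim.

By \eqref{recover} and Fubini's theorem, $p$ and $p'$ give the same function $F$ for $\rho$-almost every $x$. Comparing $F(0)$ shows that $p_{0,t}=p'_{0,t}$ almost everywhere for $\mu_0$. Comparing $\dot F(s)=p_{s,t}b_s$, which is finite almost everywhere, shows that $p_{s,t}(x)=p'_{s,t}(x)$ almost everywhere for $Q(\mu_s)(dx)\,ds$. These statements hold for every $t\in D$. Since $\Gamma_s(\Psi_s(p))\circ m^{-1}=Q(\mu_s)$, induction on the number of leaves in \eqref{Psi} finishes the proof.
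\end{proof}

\section{Some convergence results}

\subsection{A tightness argument}

Let $B\subset E$ be compact. The trees with at most $n$ leaves, all in $B$, and with all times in $[0,t]$, form a compact set. Each initial particle is a leaf of exactly one tree at time $t$. Hence $\tm^N_t$ gives the complement of this set a weight of at most
\[
\mu^N_0(E)/n+\mu_0^N(E\setminus B).
\]
Thus, for every $t$ and every outcome, $(\tm^N_t)_N$ is weakly relatively compact.

\subsection{The limit points}

\begin{proposition}\label{lim}
Fix an outcome in $\Omega_0$. Suppose that, along a subsequence, $p^N_{s,t}(x)\to p_{s,t}(x)$ for all $x$ and all $s\le t\le t_1$. Then, for $t\le t_1$, every weak limit point of $\tm^N_t$ along this subsequence is at most $\Psi_t(p)$. If $\chi=1$, it equals $\Psi_t(p)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{lim}]
By \eqref{equi}, the convergence of $p^N_{s,t}$ is locally uniform in $x$. We prove the assertion on each of the open and closed sets $A_n$, by induction on $n$, for all $t\le t_1$ at once.

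Let $f\in C_c(A_n)$ be non-negative. Then $\ip{fp^N_{0,t}}{\mu^N_0}\to\ip{fp_{0,t}}{\mu_0}$. The integrand in Lemma \ref{duh} is uniformly bounded and involves only trees with fewer than $n$ leaves. By tightness and the induction hypothesis, its upper limit is at most $\ip{fp_{s,t}}{\Gamma_s(\Psi_s(p))}$, and it converges to this value if $\chi=1$. Lemma \ref{duh} and Fatou's lemma, or dominated convergence, complete the induction.
\end{proof}

\begin{proposition}\label{sub}
Let $K$ be equicontinuous and fix an outcome in $\Omega_0$. Every subsequence has a further subsequence along which $\tm^N_t\to\Psi_t(p)$ weakly for all $t\ge0$, for some survival function $p$.

If \eqref{F} holds, then $K$ is equicontinuous, $\mu_t=\Psi_t(p)\circ m^{-1}$ solves Flory's equation, and $p$ is given by \eqref{flory} and \eqref{p}.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{sub}]
Take $\chi=1$. For rational $r>0$, and $x$ in a countable dense set, the functions $s\mapsto p^N_{s,r}(x)$ and $t\mapsto p^N_{r,t}(x)$ are monotone. By Helly's theorem, they all converge everywhere along a subsequence. If $s<t$, we can write $p^N_{s,t}=p^N_{s,r}p^N_{r,t}$ with $r$ rational. Together with \eqref{equi}, this shows that $p^N$ converges everywhere to a survival function $p$. Proposition \ref{lim} gives the first assertion.

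Assume \eqref{F}. Choose $\eta_j\downarrow0$ with $\sup_N\mu_0^N((0,\eta_j])\le2^{-j}$, and put $\varphi(y)=1+y+\sum_j1_{y\le\eta_j}$. This function is subadditive. Locally uniformly in $x$, the ratio $K(x,y)/\varphi(y)$ tends to $0$ as $y\to0$, and to the continuous function $\ell(x)$ as $y\to\infty$. So $K$ is equicontinuous. By conservation of mass in the particle system,
\[
\lambda^N_s(x)=\int\big(K(x,y)-y\ell(x)\big)\mu^N_s(dy)+\ell(x)\int y\,\mu_0^N(dy).
\]
The first integrand is continuous, bounded near $0$, and $o(y)$ at infinity. Hence $\lambda^N_s(x)\to K\mu_s(x)+G_s\ell(x)$ along the subsequence, boundedly in $s$. This identifies $p$. Weak convergence gives $\mu_s(E)\le\mu_0(E)$ and $G_s\ge0$, and differentiating \eqref{mild} gives \eqref{eq}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{conc}}

\subsection{Proof of Theorem \ref{main}}

Let $d$ be a bounded metric for weak convergence. Then
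\[
\mathbb E\Big(d(\mu^N_t,\mu_t)+\int_0^td(\mu^N_s,\mu_s)\,ds\Big)\to0.
\]
So any subsequence has a further subsequence along which, almost surely, $\mu^N_s\to\mu_s$ for $s=t$ and for almost all $s<t$. Fix such a subsequence and such an outcome in $\Omega_0$. By tightness, it suffices to identify an arbitrary weak limit point $c$ of $\tm^N_t$.

(a) Let $\chi\in C_c(E)$ with $0\le\chi\le1$, and put $\lambda^\chi_s=K(\chi\mu_s)$. By bounded convergence, $p^N$ converges to the survival function $p^\chi$ obtained from $\lambda^\chi$ by \eqref{p}. Proposition \ref{lim} gives $c\le\Psi_t(p^\chi)$. Letting $\chi\uparrow1$ in \eqref{W}, we get $c\le\Psi_t(p)$.

Since $\lambda^\chi$ is locally bounded, variation of constants in \eqref{eq} gives, for $r\le t$,
\[
\mu_r=p^\chi_{0,r}\mu_0+\int_0^rp^\chi_{s,r}\big(Q(\mu_s)-(\lambda_s-\lambda^\chi_s)\mu_s\big)ds
\]
on compact sets. Let $\chi\uparrow1$. By dominated convergence, $\mu$ satisfies \eqref{mild}. Since $Q$ is monotone, induction on $n$ shows that the restriction of $\Psi_r(p)$ to $A_1\cup\dots\cup A_n$ has projection at most $\mu_r$. Therefore
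\[
\Psi_t(p)(A)\le\mu_t(E)=c(A),
\]
and so $c=\Psi_t(p)$.

(b) By Proposition \ref{sub}, $c=\Psi_t(p)$ for some $p$ with $\Psi_s(p)\circ m^{-1}=\mu_s$ for $s=t$ and almost all $s<t$. By Lemma \ref{det}, there is only one such measure. In particular, $c$ depends neither on the outcome nor on the subsequences. \qed

\subsection{Proof of Theorem \ref{conc}}

We condition on $\mathcal G$ throughout. This fixes the time of each coagulation and the two masses involved.

\paragraph{Step 1: Building the trees backwards.}
Give each coagulation two slots, labelled with the masses it consumes. Add $n$ final slots at time $t$, labelled with the masses then present. Each particle, whether initial or produced by a coagulation, fills one slot of its own mass, located after its birth. Ties between simultaneous slots of equal mass are broken uniformly at random. This assignment determines the trees $\xi_1,\ldots,\xi_n$ in the final slots.

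The rates depend only on masses. So, going forwards in time, each slot receives a uniform choice among the available particles of its mass. The number of choices is $\mathcal G$-measurable, and hence all admissible assignments are equally likely.

For the same reason, we obtain this law by running through the births in reverse order, and giving each particle a uniform choice among the later free slots of its mass. At each stage of this procedure, every such slot belongs to one of $n$ partly built trees. The conditional law of the future of the $i$th tree depends only on its own current state.

\paragraph{Step 2: A product inequality.}
We show that, for measurable $g:A\to(0,\infty)$,
\begin{equation}\label{BL}
\mathbb E\prod_{i=1}^n\sqrt{g(\xi_i)}\le\prod_{i=1}^n\sqrt{\mathbb E\,g(\xi_i)}.
\end{equation}
Let $F_i$ be the conditional mean of $g(\xi_i)$ given the stages completed so far. It is enough to show that $\prod_i\sqrt{F_i}$ is a supermartingale.

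Condition on the current stage. Let $D_i$ be the event that the next slot chosen belongs to tree $i$, and let $\pi_i$ be its probability. At the next step $F_i$ is multiplied by a variable $Z_i$ of mean $1$, which by Step 1 equals a constant $\beta_i>0$ outside $D_i$. Put $q_i=\mathbb E(Z_i1_{D_i})=1-(1-\pi_i)\beta_i$. Two applications of the Cauchy-Schwarz inequality give
\[
\Big(\mathbb E\prod_i\sqrt{Z_i}\Big)^2\le\Big(\sum_i\sqrt{\pi_iq_i}\prod_{j\ne i}\sqrt{\beta_j}\Big)^2\le P(0)\sum_iq_i,
\]
where $P(z)=\sum_i\pi_i\prod_{j\ne i}(z+\beta_j)$.

The polynomial $P$ is monic and has $n-1$ negative roots. Indeed, if the $\pi_i$ are positive and the $\beta_j$ distinct, it changes sign between consecutive points $-\beta_j$, and the general case follows by continuity. So $P(0)$ is a product of $n-1$ positive numbers with sum $\sum_j(1-\pi_j)\beta_j=n-\sum_iq_i$. The inequality of arithmetic and geometric means gives $P(0)\sum_iq_i\le1$, which proves \eqref{BL}.

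\paragraph{Step 3: Conclusion.}
Take $g=e^{2af}$ with $a\in\mathbb R$. By \eqref{BL} and Hoeffding's lemma,
\[
\mathbb E\exp\big(an(\bar f-\mathbb E\bar f)\big)\le e^{na^2/4}.
\]
Markov's inequality with $a=\pm2\eps$ gives the theorem. \qed

\section{Proof of Theorem \ref{global}}

By Proposition \ref{sub}, it suffices to prove that Flory's equation has at most one solution.

Let $\mu$ be a solution and $p$ its survival function. By \eqref{F}, the measures $Q(\mu_s)$ and $\lambda_s\mu_s$ have bounded total mass. So \eqref{eq} may be tested against any bounded measurable function, and variation of constants gives \eqref{mild}. The projection $\Psi_t(p)\circ m^{-1}$ also solves \eqref{mild}, and it is at most $\mu_t$, as in Section 4.1. The restriction of \eqref{mild} to masses in $(0,X]$ is a closed equation with a bounded kernel. Gronwall's lemma therefore gives
\[
\mu_t=\Psi_t(p)\circ m^{-1}.
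\]
Below, $C$ denotes constants that depend neither on the time nor on the parameter $q$.

\subsection{Estimates for one solution}

For $q>0$ put $e_q(x)=1-e^{-qx}$ and
\begin{align*}
U_t&=M-\ip{xe^{-qx}}{\mu_t}=G_t+\ip{xe_q}{\mu_t},\\
V_t&=qM-\ip{e_q}{\mu_t}=qG_t+\ip{qx-e_q}{\mu_t}.
\end{align*}
Put also $c_0=\ip{xe_1}{\mu_0}>0$.

\begin{lemma}\label{apriori}
For $0<q\le1/2$ and $s\le t\le s+1$,
\begin{gather}
c_0q\le U_t\le M,\qquad \tfrac12qU_t\le V_t\le qU_t,\label{a1}\\
\int_s^t\ip{\psi^2e^{-qx}}{\mu_r}\,dr\le\theta\log\frac{M}{U_s}+C\sqrt{t-s}\,\log\frac1q+C,\label{a2}\\
\ip{\psi e_q}{\mu_t}^2\le C(\dot V_t+V_t)\quad\text{for almost all }t.\label{a3}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{apriori}]
Flory's equation gives
\begin{align*}
\dot U&=\iint xe^{-qx}e_q(y)K(x,y)\mu(dx)\mu(dy)+G\ip{x\ell e^{-qx}}{\mu},\\
\dot V&=\frac12\iint e_q(x)e_q(y)K(x,y)\mu(dx)\mu(dy)+G\ip{\ell e_q}{\mu}.
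\end{align*}
In particular $U$ and $V$ are non-decreasing. Now \eqref{a1} follows from $e_q\ge qe_1$ and from
\[
\tfrac12z(1-e^{-z})\le z-1+e^{-z}\le z(1-e^{-z}),\qquad z\ge0.
\]

By \eqref{low} and symmetry, $K(x,y)\ge\sqrt{xk(x)}\sqrt{yk(y)}$. Hence, for every $q>0$,
\begin{equation}\label{tail}
\ip{\sqrt{xk}\,e_q}{\mu}^2\le2\dot V,\qquad\ip{\omega e_q}{\mu}^2\le2\dot V.
\end{equation}
Since $e_q^2\le qxe_q$, the Cauchy-Schwarz inequality gives $\ip{\sqrt{1+x}\,e_q}{\mu}^2\le CqU\le 2CV$. By \eqref{size}, $\psi\le C(\sqrt{xk}+\omega+\sqrt{1+x})$. This proves \eqref{a3}.

For \eqref{a2}, put $S=\ip{xke^{-qx}}{\mu}$. From \eqref{low} we have $k\le\ell$, and so
\[
\dot U\ge S\big(G+\ip{xe_q1_{x\ge L}}{\mu}\big)\ge S(U-qLM).
\]
Since $k(x)\le Cx$ and $qxe^{-qx}\le e_q(x)$, we also have $qS\le CU$. Therefore
\begin{equation}\label{S}
S\le\dot U/U+C.
\end{equation}
Next, for $x\ge1$,
\[
\sqrt x\,e^{-qx}\le\min(\sqrt x,q^{-1/2})\le C\int_q^2e_z(x)z^{-3/2}dz,
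\]
as one sees by integrating only over $[z_0,2z_0]$, where $z_0=\max(q,1/x)$. By \eqref{tail} with $z$ in place of $q$, we have $\int_0^\infty\ip{\omega e_z}{\mu_r}^2dr\le2zM$. Hence
\[
\int_s^t\ip{\sqrt x\,\omega e^{-qx}}{\mu_r}\,dr\le C\sqrt{t-s}\int_q^2\frac{dz}z.
\]
Together with \eqref{S} and \eqref{size}, this gives \eqref{a2}.
\end{proof}

\subsection{The distance between two solutions}

Let $\mu,\mu'$ be two solutions. Primes denote quantities attached to $\mu'$, and bars denote averages of the two, as in $\bar\mu=(\mu+\mu')/2$. Put $\sigma=(\mu-\mu')/2$. With the notation of \eqref{W}, the squared Hellinger distance between the tree measures is
\[
H_t=\int_A\Big(\sqrt{W_t^{p}}-\sqrt{W_t^{p'}}\Big)^2d\Psi_t(1).
\]

\begin{lemma}\label{hell}
For measurable $f\ge0$ with $\ip{f^2}{\bar\mu_t}<\infty$, we have $\ip{f}{|\sigma_t|}^2\le H_t\ip{f^2}{\bar\mu_t}$. Moreover $H$ is absolutely continuous, $H_0=0$, and $\dot H\le-K_0(\sigma,\sigma)$ almost everywhere.
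\end{lemma}

\begin{proof}[Proof of Lemma \ref{hell}]
We have $\ip{f}{|\sigma_t|}\le\frac12\int f\,|W^p_t-W^{p'}_t|\,d\Psi_t(1)$. The first claim follows from the Cauchy-Schwarz inequality and $(\sqrt a+\sqrt b)^2\le2(a+b)$.

Let $\gamma_t=\Psi_t(\sqrt{pp'})\circ m^{-1}$ and $h=\bar\mu-\gamma$. Since $W^{\sqrt{pp'}}=\sqrt{W^pW^{p'}}$, we have $h\ge0$ and
\[
H=\mu(E)+\mu'(E)-2\gamma(E).
\]
The survival function $\sqrt{pp'}$ corresponds to the rate $\bar\lambda$. So, by \eqref{mild}, $\gamma$ solves \eqref{eq} with this rate. Testing the three equations against the function $1$, we get
\[
\dot H=K(\bar\mu,\bar\mu)+K(\sigma,\sigma)-K(\gamma,\gamma)-2\ip{\bar\lambda}{h}-\ip{\lambda-\lambda'}{\sigma}.
\]
Here
\begin{gather*}
K(\bar\mu,\bar\mu)-K(\gamma,\gamma)=2K(\bar\mu,h)-K(h,h),\\
\bar\lambda=K\bar\mu+\bar G\ell,\qquad\lambda-\lambda'=2K\sigma-2\ip{x}{\sigma}\ell.
\end{gather*}
Thus
\[
\dot H=-K(h,h)-2\bar G\ip{\ell}{h}-K_0(\sigma,\sigma).
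\]
The first two terms are non-positive, because $h\ge0$.
\end{proof}

\subsection{Conclusion}

Choose $\eta>0$ such that $a=(1+\eta)\theta/2<1$. Write $\psi=\psi e^{-qx}+\psi e_q$. By \eqref{form}, Lemma \ref{hell}, the bound $|\sigma|\le\bar\mu$ and \eqref{a3},
\begin{align*}
\dot H&\le\Big(\sqrt{H\ip{\psi^2e^{-qx}}{\bar\mu}}+\ip{\psi e_q}{\bar\mu}\Big)^2\\
&\le(1+\eta)\ip{\psi^2e^{-qx}}{\bar\mu}\,H+C(\dot V+V+\dot V'+V').
\end{align*}
Suppose that $H_{t_0}=0$, and let $t_0\le t\le t_0+\tau$ with $\tau\le1$. Gronwall's lemma and \eqref{a2} give
\[
H_t\le Cq^{-C\sqrt\tau}\int_{t_0}^t(U_sU'_s)^{-a}\big(\dot V_s+V_s+\dot V'_s+V'_s\big)\,ds.
\]
By \eqref{a1}, $U_sU'_s\ge c_0\max(V_s,V'_s)$. Since $0<V\le qM$ and $a<1$,
\[
\int_{t_0}^tV_s^{-a}(\dot V_s+V_s)\,ds\le Cq^{1-a},
\]
and the same holds for $V'$. Hence
\[
H_t\le Cq^{1-a-C\sqrt\tau},
\]
with $C$ independent of $t_0$, $\tau$ and $q$. Fix $\tau>0$ so small that the exponent is positive, and let $q\to0$. Then $H=0$ on $[t_0,t_0+\tau]$. Starting from $t_0=0$ and iterating, we find that $H$ vanishes identically. So $\mu=\mu'$. \qed

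\subsection{Proof of Corollary \ref{cor}}

(i) Choose $L\geq 1$ and $0<a<b<3a/2$ such that $axy\le K(x,y)\le bxy$ for $x,y\ge L$. For such $x,y$ we have $ax\le\ell(x)\le bx$, and so $|K_0(x,y)|\le(2b-a)xy$. For $x\ge L$ take $k(x)=ax$ and $\psi(x)=\sqrt{2b-a}\,x$. For $x<L$ let $\psi$ be a large constant. Then $|K_0(x,y)|\le\psi(x)\psi(y)$ everywhere, and \eqref{size} holds with $\omega=0$ and $\theta=(2b-a)/a<2$.

(ii) Put $\phi(x)=\sqrt{x\ell(x)}$. The hypothesis and symmetry give
\[
-\phi(x)\phi(y)\le-\min\big(x\ell(y),y\ell(x)\big)\le K_0(x,y)\le2\phi(x)\phi(y).
\]
Hence $K_0(\sigma,\sigma)\ge\frac12\ip{\phi}{\sigma}^2-\frac32\ip{\phi}{|\sigma|}^2$. Take $L=1$, $k=\ell1_{x\ge1}$, $\omega=0$, $\psi=\sqrt{3/2}\,\phi$ and $\theta=3/2$.

(iii) Here $\ell=0$ and $K(\sigma,\sigma)\ge\ip{x^\alpha}{\sigma}^2-\ip{\psi}{|\sigma|}^2$, where $\psi^2=C(1+x)^{\alpha+1/2}$. Since $(2\alpha+1)/4<\alpha$, we may take $k=0$ and $\omega=\frac12x^\alpha1_{x\ge L}$ with $L$ large. \qed

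\medskip
We check that the kernels \eqref{aldous} fall under (ii). Here $\ell(x)=2x^\alpha/(1+\alpha)$. Let $r=x/y\le1$ and $z=r^{(1-\alpha)/2}$, so that $x\ell(y)=z^2y\ell(x)$. The quantity $(1+r)^{1+\alpha}-1-r^{1+\alpha}$ lies between $(1+\alpha)r-r^{1+\alpha}$ and $(1+\alpha)r$. For $1/3\le\alpha\le1$ it follows that
\[
1\le\frac{K(x,y)}{y\ell(x)}\le\frac1{1-r^\alpha/(1+\alpha)}\le\frac1{1-3z/4}\le(1+z)^2.
\]

\section{Appendix: proof of Theorem \ref{counter}}

\subsection{The masses converge and the trees do not}

For $N\ge2$ choose continuous functions $\zeta_N$ with values in $[0,1]$, with disjoint supports in $(11,11.6)$, and with $\zeta_N(11+1/N)=1$. Put
\[
\beta(x,y)=\sum_{N\ge2}N\zeta_N(x)\min\big(1,(y-2N/3)_+\big),\qquad K(x,y)=xy+\beta(x,y)+\beta(y,x).
\]
The sum is locally finite, so $K$ is continuous. Also $xy\le K(x,y)\le2xy$.

The $N$th system starts with $\lfloor N/(4j)\rfloor$ particles of \emph{nominal} mass $j$, for $j=4,5,6,7$. True and nominal masses agree, except that we add $1/N$ to each particle of nominal mass $4$ if $N$ is even, and to each particle of nominal mass $5$ if $N$ is odd. The total mass is $N+O(1)$, and the assumptions of \cite{J} hold with $\varphi(x)=1+x$.

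Nominal mass $11$ arises only as $4+7$ or $5+6$. Call such a particle \emph{marked} if its true mass is $11+1/N$. For large $N$, the only effect of $\beta$ is an extra interaction between marked particles and a particle of mass greater than $2N/3$. There is at most one particle of the latter kind.

Until this large particle appears, the process has kernel $xy$. For that kernel, the largest mass divided by $N$ tends to $0$ in probability before the gelation time. After that time it converges in probability to a deterministic function of time which increases strictly to $1$; see \cite[Section 2]{FL}. So the time at which the large particle appears converges in probability to a constant $t_1<\infty$. It exceeds $2N/3+1$ after a further time $O(1/N)$.

Consequently, outside a time interval shrinking to $\{t_1\}$, a particle of fixed nominal mass $j$ coagulates at total rate $j+o(1)$, plus $1_{t>t_1}$ if it is marked. Use the martingale bound in the proof of Lemma \ref{good} and induction on $j$. The density of particles of nominal mass $j$ converges in probability to $c_j(t)$, where
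\[
\dot c_j=\frac12\sum_{i<j}i(j-i)c_ic_{j-i}-jc_j\quad(j\ne11),\qquad c_{11}=v+w.
\]
Here $v$ and $w$ are the limiting densities of marked and unmarked particles of nominal mass $11$. For $4\le j\le7$ we have $c_j=e^{-jt}/(4j)$, so $28c_4c_7=30c_5c_6=e^{-11t}/16$. Thus, for either parity of $N$,
\[
\dot v=\tfrac1{16}e^{-11t}-(11+1_{t>t_1})v,\qquad\dot w=\tfrac1{16}e^{-11t}-11w,\qquad v_0=w_0=0.
\]
Hence $\mu^N_t\to\sum_jc_j(t)\delta_j$ for every $t$. However, the density of trees with exactly two leaves, near $4$ and $7$, tends to $v_t$ along even $N$ and to $w_t$ along odd $N$. This density is the integral of a bounded continuous function on $A$, and $v_t<w_t$ for $t>t_1$. This proves (a).

\subsection{A kernel comparable to $xy$}

Let $R$ be a sufficiently large integer and put $\delta=R^{-5}$. For $n\ge0$ let $I_n=\mathbb N\cap[R^n,R^{n+1}/4)$. Define $K(x,y)=\delta xy+R^{2n+1}$ if one of $x,y$ lies in $I_n$ and the other in $I_{n+1}$, and $K(x,y)=\delta xy$ otherwise. Then $\delta xy\le K\le(1+\delta)xy$ and $\ell(x)=\delta x$. For $n\in\mathbb Z$ put
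\[
z_n=(2R)^{-n},\qquad r_n=R^{2n+1}z_{n+1}=R^n2^{-n-1},\qquad t_n=\sqrt R/r_n.
\]
Fix $j\ge1$, and let $\mu$ be any solution of Flory's equation starting from $\sum_{n=0}^jz_n\delta_{R^n}$. We shall show that
\begin{equation}\label{parity}
\mu_{t_0}(I_0)\ge\tfrac12\ \text{ if $j$ is even},\qquad\mu_{t_0}(I_0)\le\tfrac14\ \text{ if $j$ is odd}.
\end{equation}
For $n\ge0$ consider the following functions of time:
\begin{gather*}
\nu_n=\mu(I_n),\qquad a_n=M-\ip{x1_{x<R^n}}{\mu},\qquad v_n=a_n+R^{-n}\ip{x^21_{x<R^n}}{\mu},\\
J_n(t)=\frac12\int_0^t\iint1_{\{x,y<R^n\le x+y\}}K(x,y)\mu_s(dx)\mu_s(dy)\,ds.
\end{gather*}
Both $a_n$ and $v_n$ are non-increasing in $n$, and $a_0=v_0=M\le2$.

\paragraph{Step 1: Few particles cross $R^n$.}
Let $w(x)=\min(1,(2xR^{-n}-1)_+)$ and take $x,y<R^n$. If $x+y\le R^n/2$, then $w$ vanishes at $x$, $y$ and $x+y$. Otherwise $\max(x,y)\in(R^n/4,R^n)$. In that case $K(x,y)=\delta xy$ and
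\[
w(x+y)-w(x)-w(y)\le2R^{-n}\min(x,y)\le8R^{-2n}xy.
\]
Test the equation against $w1_{x<R^n}$, whose initial integral is zero. Collisions with masses at least $R^n$, or with the gel, only lower this integral. We obtain
\begin{equation}\label{Jn}
J_n(t)\le4\delta\int_0^tv_n^2\,ds.
\end{equation}

\paragraph{Step 2: Bounds on the mass.}
We claim that $a_n\le4\cdot2^{-n}$ on $[0,t_n]$ and $v_n\le16\cdot2^{-n}$ on $[0,t_{n-1}]$. This holds for $n=0$. If it holds for all indices below $n$, then on $[0,t_{n-1}]$,
\[
v_n\le a_n+\sum_{i=0}^{n-1}R^{i+1-n}(a_i-a_{i+1})\le\sum_{i=0}^{n-1}R^{i+1-n}a_i\le16\cdot2^{-n}.
\]
The mass $a_n$ increases when two particles below $R^n$ merge into one of mass at least $R^n$. It also increases when a particle below $R^n$ is absorbed by one of mass at least $R^n$, or by the gel. So
\[
\dot a_n\le2R^n\dot J_n+\delta R^nv_n^2+R^{2n-1}\nu_na_{n-1}.
\]
Using \eqref{Jn} and $\nu_n\le R^{-n}a_{n-1}$, we find on $[0,t_n]$ that
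\[
a_n\le2^{-n}\Big(2+2\sqrt R\,\big(9\cdot256\,\delta+64/R\big)\Big)\le4\cdot2^{-n}.
\]
This proves the claim. Since $v_n\le v_{n-1}$ and $v_0\le2$, we also have $v_n\le32\cdot2^{-n}$ on $[0,t_{n-2}]$. Therefore
\begin{equation}\label{small}
4\delta\int_0^{t_{n-2}}v_n^2\,ds\le2048\,\delta R^{5/2}z_n\le R^{-2}z_n.
\end{equation}

\paragraph{Step 3: Bounds on $\nu_n$.}
Put $\kappa_n=R^{2n+1}\nu_{n+1}$ and $D_n=\int_0^{t_{n-1}}\kappa_n\,ds$. Testing against $1_{I_n}$ gives $\dot\nu_n\le-\kappa_n\nu_n+\dot J_n$. By \eqref{Jn} and \eqref{small},
\begin{equation}\label{up}
\nu_n(t)\le\nu_n(0)\exp\Big(-\int_0^t\kappa_n\,ds\Big)+R^{-2}z_n\le2z_n\qquad(t\le t_{n-2}).
\end{equation}
Now test against $f(x)=(1-4xR^{-n-1})1_{I_n}(x)$. When a particle of $I_n$ absorbs a mass $y<R^n$, its value of $f$ falls by at most $4yR^{-n-1}$. In any other collision it loses at most $1$. With $a_{-1}=0$, this gives
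\[
\frac d{dt}\ip{f}{\mu}\ge-\delta v_n^2-4R^{n-2}a_{n-1}\nu_n-\kappa_n\nu_n.
\]
For $n\le j$ and $t\le t_{n-1}$, Step 2 and \eqref{up} yield
\[
\nu_n(t)\ge\ip{f}{\mu_t}\ge z_n\big(1-4/R-R^{-2}-64R^{-1/2}-2D_n\big).
\]
Hence, for $0\le n\le j$,
\begin{equation}\label{alive}
D_n\le1/8\quad\Longrightarrow\quad\nu_n\ge z_n/2\ \text{ on }[0,t_{n-1}].
\end{equation}

\paragraph{Step 4: Alternation.}
Since $\nu_{j+1}(0)=0$, \eqref{up} gives $D_j\le r_jt_{j-1}R^{-2}\le1/8$. Suppose that $D_n\le1/8$, where $1\le n\le j$. By \eqref{alive} and \eqref{up},
\begin{equation}\label{dead}
\nu_{n-1}(t)\le z_{n-1}\big(e^{-r_{n-1}\min(t,t_{n-1})/2}+R^{-2}\big)\qquad(t\le t_{n-3}).
\end{equation}
If $n\ge2$, integration gives
\[
D_{n-2}\le\frac4R+\frac{R^{3/2}}2\big(e^{-\sqrt R/2}+R^{-2}\big)\le\frac18.
\]
So $D_n\le1/8$ whenever $0\le n\le j$ and $j-n$ is even. For even $j$ apply \eqref{alive} with $n=0$, and for odd $j$ apply \eqref{dead} with $n=1$. This proves \eqref{parity}.

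\paragraph{Step 5: The particle system.}
Start the $N$th system with $\lfloor Nz_n\rfloor$ particles of mass $R^n$ for each $0\le n\le j$. By Proposition \ref{sub} and \eqref{parity}, there is $N_j$ such that for $N\ge N_j$, with probability at least $1-1/j$, the value $\mu^N_{t_0}(I_0)$ exceeds $2/5$ if $j$ is even and is below $1/3$ if $j$ is odd.

Choose the $N_j$ strictly increasing, and use the index $j$ for $N_j\le N<N_{j+1}$. The resulting initial measures converge weakly to $\sum_{n\ge0}z_n\delta_{R^n}$, and their masses converge to its mass, which is $2$. So \eqref{F} holds, while $\mu^N_{t_0}(I_0)$ does not converge in distribution. This proves (b). \qed

\end{document}
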